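\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\typ}{typ}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ind}{ind}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Exs}[subsection]{Examples}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A refinement monoid which is not a type monoid]{A refinement monoid of size $\aleph_1$\\which is not a type monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
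Isomorphism types, added by disjoint union or direct sum, often form a conical refinement monoid; the \emph{realisation problem} asks whether every such monoid arises in this way. Counterexamples with $\aleph_2$ elements have long been known. In this paper, we construct one with $\aleph_1$ elements. It is not the type monoid of a Boolean inverse semigroup, nor the monoid of projective modules of a von Neumann regular ring, nor the dimension monoid of a complemented modular lattice. For Boolean inverse semigroups, this cardinality is the least possible. The obstruction is an index obtained from the fundamental functor of a restriction category. A variation on the argument also excludes $C^*$-algebras of real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

A commutative monoid is \emph{conical} if $m+n=0$ forces $m=n=0$. It is a \emph{refinement monoid} if, whenever $m_1+m_2=n_1+n_2$, there are elements $r_{ij}$ with $m_i=r_{i1}+r_{i2}$ and $n_j=r_{1j}+r_{2j}$. Conical refinement monoids appear when objects can be cut into pieces and are counted up to isomorphism. Examples include Tarski's monoids of equidecomposability types~\cite{Tarski}, the type monoid $\Typ S$ of a Boolean inverse semigroup~\cite{WehrungBook}, and the dimension monoid $\Dim L$ of a complemented modular lattice~\cite{WehrungDim}. They also include the monoid $V(R)$ of finitely generated projective modules over a von Neumann regular ring or a $C^*$-algebra of real rank zero~\cite{AGOP}.

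In each of these settings one may ask whether \emph{every} conical refinement monoid occurs. For regular rings this is Goodearl's realisation problem~\cite{Goodearl95}, surveyed in~\cite{AraSurvey}. Wehrung gave a counterexample with $\aleph_2$ elements~\cite{WehrungNonmeas}, which also serves for Boolean inverse semigroups, and later one with $\aleph_3$ elements for $C^*$-algebras of real rank zero~\cite{WehrungLifting}. Countable counterexamples are known if the ring is required to be a regular algebra over an uncountable field~\cite{AraSurvey,AGWild}. In the positive direction, regular rings realise all finitely generated conical refinement monoids~\cite{ABP}, and all those with at most $\aleph_1$ elements which are cancellative and unperforated~\cite{GH}. Boolean inverse semigroups realise all countable ones~\cite{WehrungBook}. To our knowledge, the problem for monoids with $\aleph_1$ elements has remained open in all of these settings; for Boolean inverse semigroups, it is the only case left. The obstruction of~\cite{WehrungNonmeas} cannot decide it, since that obstruction is to the existence of a certain kind of measure, and Dobbertin~\cite{Dobbertin} showed that such measures always exist up to cardinality $\aleph_1$.

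In this article, we settle the problem by giving, in ZFC, a single conical refinement monoid with $\aleph_1$ elements which occurs in none of these settings. It is unperforated and strongly separative, and is a directed union of finitely generated refinement monoids. We make no claim about the realisation of countable monoids by rings, or about arbitrary exchange rings.

The language in which we state our argument follows Cockett and Garner~\cite{CG}. They exhibit restriction categories as enriched categories by showing that the restriction structure is controlled by the \emph{fundamental functor}, and that this functor is a local discrete fibration. We shall need this functor, though not the base of enrichment to which it leads. The fibration property says that a map comes with exactly one restriction to each part of its domain, so that its restrictions are automatically compatible. Refinement, by contrast, lets us restrict an equation in a monoid only along one finite partition at a time, with a choice to be made each time. We shall arrange that $\aleph_1$ such choices cannot be made compatibly. As the argument uses only the fundamental functor, it treats semigroups, rings and lattices together.

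Two further ingredients are borrowed. The invariant which detects compatibility is a form of the Fredholm index, familiar for regular rings from~\cite{MM}. The final contradiction comes from the simplest case of Kuratowski's free set theorem~\cite{Kuratowski}, whose use in realisation problems is due to Wehrung~\cite{WehrungNonmeas} and is developed systematically in~\cite{GW}.

The paper is organised as follows. In Section~\ref{sec:real}, we define realisations of a monoid in a restriction category, and see that semigroups, rings and lattices provide examples. In Section~\ref{sec:monoid}, we associate a refinement monoid $M(\Phi)$ to each lower semicontinuous correspondence $\Phi$ between Stone spaces. In Section~\ref{sec:index}, we define the index of a partial isomorphism, and use it to show that if $M(\Phi)$ has a realisation, then $\Phi$ has a selection in a suitable linear sense. In Section~\ref{sec:main}, we give a correspondence with no such selection, and deduce our main result. Finally, in Section~\ref{sec:cstar}, we adapt the argument to $C^*$-algebras.

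\section{Realisations in restriction categories}\label{sec:real}

A \emph{restriction category}~\cite{CL} is a category $\C$ in which each map $f\colon A\to B$ is given an endomorphism $\bar f$ of $A$, in such a way that
\[
f\bar f=f,\qquad \bar f\bar g=\bar g\bar f,\qquad \overline{g\bar f}=\bar g\bar f,\qquad \bar hf=f\,\overline{hf}
\]
for all $g$ with domain $A$ and $h$ with domain $B$. The maps $a\colon A\to A$ with $\bar a=a$ form a meet-semilattice $\O(A)$ under composition; we write $\dn a$ for the set of elements of $\O(A)$ below $a$. Each $f\colon A\to B$ induces a map $f^*\colon\O(B)\to\O(A)$ preserving binary meets, given by $f^*b=\overline{bf}$. These assignations are contravariantly functorial, and constitute the \emph{fundamental functor} of $\C$; see~\cite[\S4.1]{CL} and~\cite[\S\S3--4]{CG}.

A map $s\colon A\to B$ is a \emph{partial isomorphism} if there is a map $s^\circ\colon B\to A$ with $s^\circ s=\bar s$ and $ss^\circ=\overline{s^\circ}$. We then write $\hat s$ for $\overline{s^\circ}$. Given $a\in\O(A)$ and $b\in\O(B)$, we write $a\cong b$ if there is a partial isomorphism $s\colon A\to B$ with $\bar s=a$ and $\hat s=b$. The following lemma expresses the compatibility of restrictions in the form we need.

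\begin{Lemma}\label{lem:piso}
If $s$ is a partial isomorphism, then $s^*$ restricts to an order-isomorphism $\dn\hat s\to\dn\bar s$, and $s^*b\cong b$ for each $b\leqslant\hat s$.
\end{Lemma}
\begin{proof}
The monotone maps $s^*$ and $(s^\circ)^*$ take values in $\dn\bar s$ and $\dn\hat s$ respectively. By functoriality, their two composites are given by meet with $\hat s$ and meet with $\bar s$. This proves the first claim. For the second, we have
\[
(s^\circ b)(bs)=s^\circ s\,\overline{bs}=\overline{bs}
\qquad\text{and}\qquad
(bs)(s^\circ b)=b=\overline{s^\circ b},
\]
so that $bs$ is a partial isomorphism witnessing $s^*b\cong b$.
\end{proof}

We call $\C$ \emph{modular} if each $\O(A)$ is a complemented modular lattice. In such a lattice, we write $a\oplus b$ for $a\vee b$ when $a\wedge b=0$. We use freely the standard facts that this partial operation is commutative and associative, and that for each $b\leqslant a$ there is some $c$ with $a=b\oplus c$.

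By a \emph{realisation} of a commutative monoid $M$, we mean a modular restriction category $\C$ together with functions $d\colon\O(A)\to M$ for each object $A$, such that:
\begin{enumerate}[(D1)]
\item $d(0)=0$ and $d(a\oplus b)=d(a)+d(b)$;
\item If $d(a)=m+n$, then $a=b\oplus c$ for some $b,c$ with $d(b)=m$ and $d(c)=n$;
\item If $a\cong b$ then $d(a)=d(b)$; while if $a,b\in\O(A)$ and $d(a)=d(b)$, then there are decompositions $a=a_1\oplus\dots\oplus a_n$ and $b=b_1\oplus\dots\oplus b_n$ with $a_i\cong b_i$ for each $i$;
\item The values of $d$ generate $M$.
\end{enumerate}

\begin{Exs}\label{exs}\hfill
\begin{enumerate}[(i)]
\item A \emph{Boolean inverse semigroup} is an inverse semigroup $S$ with zero whose idempotents form a generalised Boolean algebra, and in which orthogonal pairs of elements have joins. Its \emph{type monoid} $\Typ S$ is generated by symbols $\typ(a)$ for $a$ idempotent, subject to (D1) and to $\typ(s^{-1}s)=\typ(ss^{-1})$. It is shown in~\cite[\S4.1]{WehrungBook} that $\typ$ satisfies (D2), and that $\typ(a)=\typ(b)$ just when $a=s^{-1}s$ and $b=ss^{-1}$ for some $s$. We therefore obtain a realisation of $\Typ S$ by taking as objects the idempotents of $S$, and as maps $e\to e'$ the elements of $e'Se$, with $\bar s=s^{-1}s$. Monoids of equidecomposability types for group actions on Boolean algebras are of the form $\Typ S$, as are the type semigroups of ample groupoids.

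\item Let $R$ be a unital von Neumann regular ring. The finitely generated submodules of a finitely generated projective right $R$-module are its direct summands, and form a complemented modular lattice under sum and intersection~\cite[Theorems~1.11 and~2.3]{GoodearlBook}. Take as objects the finitely generated projectives, and as maps $P\to Q$ the isomorphisms from a summand of $P$ onto a summand of $Q$. These compose as partial functions, and $\bar s$ is the identity on the domain of $s$. Sending each summand to its isomorphism class gives a realisation of $V(R)$. If $R$ is not unital but $V(R)$ has an order-unit, the same conclusion follows on replacing $R$ by a corner of a matrix ring over it.

\item Let $L$ be a sectionally complemented modular lattice. Its \emph{dimension monoid} $\Dim L$ is generated by symbols $\Delta(a)$ for $a\in L$, subject to (D1) and to $\Delta(a)=\Delta(b)$ whenever $a$ and $b$ are perspective. By~\cite[Chapter~5]{WehrungDim}, the function $\Delta$ satisfies (D2), and $\Delta(a)=\Delta(b)$ just when $a=\bigoplus_ia_i$ and $b=\bigoplus_ib_i$ with each $a_i$ joined to $b_i$ by a finite chain of perspectivities. Each such chain induces a $\Delta$-preserving isomorphism $\dn a_i\to\dn b_i$. We therefore obtain a realisation of $\Dim L$ by taking as objects the elements of $L$, and as maps $e\to e'$ the $\Delta$-preserving isomorphisms from a principal ideal of $\dn e$ onto one of $\dn e'$.
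\end{enumerate}
\end{Exs}

\section{The refinement monoid of a correspondence}\label{sec:monoid}

We now describe the monoids to which our obstruction applies. Let $X$ and $Y$ be Stone spaces. By a \emph{correspondence} $\Phi$ from $Y$ to $X$, we shall always mean a lower semicontinuous one: an assignation of a nonempty set $\Phi(y)\subseteq X$ to each $y\in Y$, such that
\[
U(K)=\{y\in Y\mid \Phi(y)\cap K\neq\emptyset\}
\]
is open for each clopen $K\subseteq X$. Note that $U$ preserves finite unions, including the empty one, and that $U(X)=Y$.

We write $C(X,\N)$ for the monoid of continuous functions from $X$ to the discrete space $\N=\{0,1,2,\dots\}$. For $f\in C(X,\N)$, we put $U(f)=U(\{x\mid f(x)\neq0\})$, so that $U(f+g)=U(f)\cup U(g)$. It follows that there is a congruence on $C(X,\N)\times C(Y,\N)$ which relates $(f,k)$ and $(g,l)$ just when
\[
f=g\qquad\text{and}\qquad k=l\ \text{ outside } U(f).
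\]
We define $M(\Phi)$ to be the quotient monoid, and denote its elements by their representatives. An element $m=(f,k)$ has a well-defined \emph{first component} $f$, and a well-defined \emph{value} $m(y)=k(y)$ at each $y\notin U(f)$. The elements with first component zero form a cancellative submonoid, which we identify with $C(Y,\N)$.

Any commutative monoid is preordered by taking $m\leqslant n$ when $n=m+p$ for some $p$. It is \emph{unperforated} if $jm\leqslant jn$ for an integer $j\geqslant1$ implies $m\leqslant n$, and \emph{strongly separative} if $2m=m+n$ implies $m=n$.

\begin{Prop}\label{prop:refinement}
For any correspondence $\Phi$, the monoid $M(\Phi)$ is a conical refinement monoid. It is unperforated and strongly separative, and has $(1,0)$ as an order-unit.
\end{Prop}
\begin{proof}
We have $(f,k)\leqslant(g,l)$ just when $f\leqslant g$ and $k\leqslant l$ outside $U(g)$; for the ``if'' direction, add $(g-f,\max(l-k,0))$ to $(f,k)$. All the claims except refinement are immediate from this and the description of equality in $M(\Phi)$.

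So suppose that $(f_1,k_1)+(f_2,k_2)=(g_1,l_1)+(g_2,l_2)$. Choose functions $h_{ij}\in C(X,\N)$ refining the equation $f_1+f_2=g_1+g_2$. It suffices to find $r_{ij}\in C(Y,\N)$ with
\begin{equation}\label{eq:refine}
r_{i1}+r_{i2}=k_i\ \text{ outside }U(f_i),\qquad
r_{1j}+r_{2j}=l_j\ \text{ outside }U(g_j),
\end{equation}
since the elements $(h_{ij},r_{ij})$ then give the required refinement. As every open cover of $Y$ is refined by a finite clopen partition, it is enough to solve~\eqref{eq:refine} by constants in a neighbourhood of each $y\in Y$.

Take a neighbourhood of $y$ on which the $k_i$ and $l_j$ are constant. If $y$ lies in no $U(h_{ij})$, then $y\notin U(f_1+f_2)$. Thus $k_1+k_2=l_1+l_2$ at $y$, and so throughout the neighbourhood, and we may use refinement in $\N$. Otherwise, we may assume by symmetry that $y\in U(h_{11})$, and shrink the neighbourhood to lie in this open set. Since $U(h_{11})\subseteq U(f_1)\cap U(g_1)$, the conditions for $i=1$ and for $j=1$ are now vacuous. The other two are satisfied by $r_{21}=k_2$, $r_{12}=l_2$ and $r_{11}=r_{22}=0$.
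\end{proof}

By a \emph{signed selection} for $\Phi$, we mean an assignation of a function $\nu(K)\in C(Y,\Z)$ to each clopen $K\subseteq X$, such that:
\begin{enumerate}[(S1)]
\item $\nu(K\cup K')=\nu(K)+\nu(K')$ whenever $K$ and $K'$ are disjoint;
\item $\nu(K)$ vanishes outside $U(K)$;
\item $\nu(X)=1$.
\end{enumerate}
For instance, if $t\colon Y\to X$ is a continuous selection in the sense of Michael~\cite{Michael}, so that $t(y)\in\Phi(y)$ for all $y$, then we may take $\nu(K)$ to be the characteristic function of $t^{-1}(K)$.

\section{The index of a partial isomorphism}\label{sec:index}

Our aim in this section is to extract a signed selection for $\Phi$ from a realisation $(\C,d)$ of $M(\Phi)$. Fix such a realisation, an object $A$, and an element $e\in\O(A)$ for which the first component of $d(e)$ takes only the values $0$ and $1$. By (D1), the same is then true for every $a\leqslant e$. We write $\sigma a$ for the clopen subset of $X$ whose characteristic function is the first component of $d(a)$. Until the end of Proposition~\ref{prop:index}, all lattice elements are taken in $\dn e$.

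\begin{Lemma}\label{lem:sigma}
The map $\sigma$ preserves binary meets and joins. For each $a$ and each clopen $K\subseteq\sigma a$, there is a decomposition $a=b\oplus c$ with $\sigma b=K$ and $\sigma c=\sigma a\setminus K$.
\end{Lemma}
\begin{proof}
By (D1), $\sigma$ is monotone. Given $a$ and $b$, write $b=(a\wedge b)\oplus c$. Then $a\vee b=a\oplus c$, and so $d(a\vee b)+d(a\wedge b)=d(a)+d(b)$. The first components of these four elements take values in $\{0,1\}$, and so, given monotonicity, we must have $\sigma(a\vee b)=\sigma a\cup\sigma b$ and $\sigma(a\wedge b)=\sigma a\cap\sigma b$. The second claim follows on applying (D2) to the equation $d(a)=(1_K,0)+(1_{\sigma a\setminus K},k)$, where $d(a)=(1_{\sigma a},k)$.
\end{proof}

When $\sigma a=\sigma b$, the elements $a$ and $b$ differ by pieces whose dimensions lie in $C(Y,\N)$. We can therefore measure their difference, even at points where $d(a)$ and $d(b)$ have no value.

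\begin{Prop}\label{prop:relative}
To each pair $a,b$ with $\sigma a=\sigma b$ we may assign a function $[a:b]\in C(Y,\Z)$, in such a way that the following hold whenever their terms are defined.
\begin{enumerate}[(i)]
\item $[b\oplus c:b]=d(c)$.
\item $[a:b]+[b:c]=[a:c]$.
\item $[a\oplus a':b\oplus b']=[a:b]+[a':b']$.
\item $[a:b](y)=d(a)(y)-d(b)(y)$ for each $y\notin U(\sigma a)$.
\item $[s^*a:s^*b]=[a:b]$ for each partial isomorphism $s\colon A\to A$ with $\bar s,\hat s\leqslant e$ and $a,b\leqslant\hat s$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose first that $b\leqslant a$, and write $a=b\oplus c$. Then $\sigma c=\emptyset$, so that $d(c)\in C(Y,\N)$, and we put $[a:b]=d(c)$. To see that this is well-defined, suppose that also $a=b\oplus c'$, and let $t=b\wedge(c\vee c')$. By modularity, $t\oplus c=c\vee c'=t\oplus c'$; and by Lemma~\ref{lem:sigma}, $\sigma(c\vee c')=\emptyset$. Thus $d(t)+d(c)=d(t)+d(c')$ is an equation in the cancellative monoid $C(Y,\N)$, whence $d(c)=d(c')$. By associativity of $\oplus$, we have (ii) whenever $c\leqslant b\leqslant a$.

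In general, we put
\[
[a:b]=[a:w]-[b:w]
\]
for any $w\leqslant a\wedge b$ with $\sigma w=\sigma a$. By Lemma~\ref{lem:sigma}, one such $w$ is $a\wedge b$; and by the case of (ii) just proved, any other gives the same result. Now (i) holds by definition, and (ii) follows on computing all three terms with $w=a\wedge b\wedge c$.

For (iii), let $w=a\wedge b$ and $w'=a'\wedge b'$, and write $a=w\oplus p$ and $a'=w'\oplus p'$. Then $a\oplus a'=(w\oplus w')\oplus(p\oplus p')$, so that $[a\oplus a':w\oplus w']=[a:w]+[a':w']$. Subtracting the corresponding equation for $b$ and $b'$ gives the claim. For (iv), we evaluate at $y$ the equations $d(a)=d(w)+[a:w]$ and $d(b)=d(w)+[b:w]$, and subtract. Finally, by Lemma~\ref{lem:piso} and (D3), the map $s^*\colon\dn\hat s\to\dn\bar s$ is a lattice isomorphism which preserves $d$. It therefore preserves $\sigma$ and the decompositions used to define $[a:b]$, which proves (v).
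\end{proof}

Thus each fibre of $\sigma$ is a category enriched in the discrete monoidal category $C(Y,\Z)$, and the fundamental functor sends partial isomorphisms to partially defined enriched functors. Such a functor moves every object of its domain by the same amount, and this amount is our index.

\begin{Prop}\label{prop:index}
Let $s\colon A\to A$ be a partial isomorphism with $\bar s,\hat s\leqslant e$. For each clopen $K\subseteq\sigma\hat s$, the function
\[
\ind_s(K)=[a:s^*a],\qquad\text{where $a\leqslant\hat s$ and $\sigma a=K$,}
\]
is independent of the choice of $a$. The assignation $\ind_s$ satisfies \textup{(S1)} and \textup{(S2)} on the clopen subsets of $\sigma\hat s$, and $\ind_s(\sigma\hat s)=[\hat s:\bar s]$.
\end{Prop}
\begin{proof}
A suitable $a$ exists by Lemma~\ref{lem:sigma}. By Lemma~\ref{lem:piso} and (D3), we have $d(s^*a)=d(a)$, so that $[a:s^*a]$ is defined. If $b$ is another choice, then parts (ii) and (v) of Proposition~\ref{prop:relative} give
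\[
[a:s^*a]=[a:b]+[b:s^*b]+[s^*b:s^*a]=[a:b]+[b:s^*b]+[b:a]=[b:s^*b].
\]
For (S1), let $K$ and $K'$ be disjoint. Applying Lemma~\ref{lem:sigma} twice, we find $a\oplus a'\leqslant\hat s$ with $\sigma a=K$ and $\sigma a'=K'$. Since $s^*(a\oplus a')=s^*a\oplus s^*a'$, the claim follows from Proposition~\ref{prop:relative}(iii). Condition (S2) follows from Proposition~\ref{prop:relative}(iv), because $d(s^*a)=d(a)$. For the last assertion, take $a=\hat s$.
\end{proof}

It remains to find partial isomorphisms whose indices add up to $1$. These are supplied by the equation $(1,0)=(1,0)+(0,1)$ in $M(\Phi)$.

\begin{Thm}\label{thm:selection}
If $M(\Phi)$ has a realisation, then $\Phi$ has a signed selection.
\end{Thm}
\begin{proof}
By (D4), we can write $(1,0)=d(e_1)+\dots+d(e_n)$ with $e_j\in\O(A_j)$. The first components of the $d(e_j)$ are the characteristic functions of disjoint clopen sets $K_j$ with union $X$. The open sets $U(K_j)$ cover $Y$, and so we can write $1=u_1+\dots+u_n$ in $C(Y,\N)$ with each $u_j$ vanishing outside $U(K_j)$. It suffices to find, for each $j$, an assignation $\nu_j$ on the clopen subsets of $K_j$ which satisfies (S1), (S2) and $\nu_j(K_j)=u_j$. For then $\nu(K)=\sum_j\nu_j(K\cap K_j)$ is a signed selection.

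So fix $j$, and apply the preceding results with $e=e_j$. As $u_j$ vanishes outside $U(\sigma e)$, we have $d(e)=d(e)+(0,u_j)$. By (D2), there is a decomposition $e=e'\oplus c$ with $d(e')=d(e)$ and $d(c)=(0,u_j)$. By (D3), there are partial isomorphisms $s_1,\dots,s_r\colon A_j\to A_j$ with $e=\bigoplus_i\hat s_i$ and $e'=\bigoplus_i\bar s_i$. The sets $\sigma\hat s_i$ are disjoint with union $K_j$, and we define
\[
\nu_j(K)=\textstyle\sum_i\ind_{s_i}(K\cap\sigma\hat s_i).
\]
This satisfies (S1) and (S2) by Proposition~\ref{prop:index}. Moreover, by parts (iii) and (i) of Proposition~\ref{prop:relative},
\[
\nu_j(K_j)=\textstyle\sum_i[\hat s_i:\bar s_i]=[e:e']=u_j.\qedhere
\]
\end{proof}

\section{A refinement monoid with no realisation}\label{sec:main}

We can now give our example. For a set $\Omega$, let $X_\Omega=\Omega\cup\{\infty\}$ be the Stone space whose clopen sets are the finite subsets of $\Omega$ and their complements. Let $Y_\Omega$ be the set of subsets of $\Omega$ with at most two elements, viewed as a closed subspace of $2^\Omega$. We define
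\[
\Phi_\Omega(y)=\begin{cases}y&\text{if $y\neq\emptyset$;}\\ \{\infty\}&\text{if $y=\emptyset$.}\end{cases}
\]
If $F\subseteq\Omega$ is finite, then $U(F)=\{y\mid y\cap F\neq\emptyset\}$ is open. So too is $U(X_\Omega\setminus F)$, since its complement is the finite set of nonempty $y\in Y_\Omega$ contained in $F$. Thus $\Phi_\Omega$ is a correspondence from $Y_\Omega$ to $X_\Omega$, and we write $M_\Omega$ for $M(\Phi_\Omega)$.

Our first observation shows that $M_\Omega$ is \emph{tame} in the sense of~\cite{AGTame}.

\begin{Prop}\label{prop:tame}
The monoid $M_\Omega$ is a directed union of finitely generated refinement monoids. If $\Omega$ is infinite, then $M_\Omega$ has the same cardinality as $\Omega$.
\end{Prop}
\begin{proof}
For finite $F\subseteq\Omega$, the spaces $X_F$ and $Y_F$ are finite, so that the refinement monoid $M_F$ is finitely generated. There is a retraction $\rho\colon X_\Omega\to X_F$ sending every point outside $F$ to $\infty$, and a retraction $Y_\Omega\to Y_F$ sending $y$ to $y\cap F$. Since $\Phi_F(y\cap F)\subseteq\rho(\Phi_\Omega(y))$ for all $y$, precomposition with these retractions induces a homomorphism $M_F\to M_\Omega$. This is injective, since $\Phi_F(y)=\Phi_\Omega(y)$ for $y\in Y_F$. The images of these homomorphisms increase with $F$. They exhaust $M_\Omega$, because each continuous $\N$-valued function on $X_\Omega$ or $Y_\Omega$ factors through the retraction for some $F$. The claim about cardinality follows, as the elements $(1_{\{\xi\}},0)$ for $\xi\in\Omega$ are distinct.
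\end{proof}

\begin{Prop}\label{prop:noselection}
The correspondence $\Phi_\Omega$ has a signed selection if and only if $\Omega$ is countable.
\end{Prop}
\begin{proof}
If $\Omega\subseteq\N$, then sending $\emptyset$ to $\infty$ and every other $y$ to its least element gives a continuous selection, and hence a signed one.

Suppose now that $\Omega$ is uncountable and that $\nu$ is a signed selection. For $\xi\in\Omega$, write $\nu_\xi=\nu(\{\xi\})$. If $y\in Y_\Omega$ is nonempty, then $y\notin U(X_\Omega\setminus y)$, and so (S1)--(S3) give $\sum_{\xi\in y}\nu_\xi(y)=1$. Explicitly, this says that
\begin{equation}\label{eq:pairs}
\nu_\xi(\{\xi\})=1\qquad\text{and}\qquad \nu_\xi(\{\xi,\eta\})+\nu_\eta(\{\xi,\eta\})=1
\end{equation}
for all $\xi\neq\eta$. By the first equation and the continuity of $\nu_\xi$ at $\{\xi\}$, there is a finite set $E_\xi\subseteq\Omega$ such that $\nu_\xi(\{\xi,\eta\})=1$ for all $\eta\notin E_\xi$.

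Choose a countably infinite subset $D\subseteq\Omega$. As $\Omega$ is uncountable, there is some $\eta$ lying outside $D\cup\bigcup_{\xi\in D}E_\xi$. As $E_\eta$ is finite, there is some $\xi\in D\setminus E_\eta$. Now $\xi\neq\eta$, and both summands in the second equation of~\eqref{eq:pairs} are equal to $1$, which is a contradiction.
\end{proof}

Putting Theorem~\ref{thm:selection} together with Propositions~\ref{prop:refinement}, \ref{prop:tame} and~\ref{prop:noselection} and Examples~\ref{exs}, we obtain our main result.

\begin{Thm}\label{thm:main}
The monoid $M_{\omega_1}$ is a tame, unperforated, strongly separative conical refinement monoid with order-unit. It has $\aleph_1$ elements, and has no realisation. In particular, it is not isomorphic to:
\begin{enumerate}[(i)]
\item $\Typ S$ for any Boolean inverse semigroup $S$;
\item $V(R)$ for any von Neumann regular ring $R$;
\item $\Dim L$ for any sectionally complemented modular lattice $L$.
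\end{enumerate}
\end{Thm}

Since every countable conical refinement monoid is the type monoid of a Boolean inverse semigroup~\cite[\S4.8]{WehrungBook}, this yields:

\begin{Cor}
The least cardinality of a conical refinement monoid which is not the type monoid of a Boolean inverse semigroup is $\aleph_1$.
\end{Cor}

\begin{Rk}
Theorem~\ref{thm:main} also marks the limits of two positive results.
\begin{enumerate}[(1)]
\item By Dobbertin's theorem~\cite{Dobbertin}, there is a Boolean algebra carrying an $M_{\omega_1}$-valued function which satisfies (D1) and (D2) and sends the top element to $(1,0)$. It is therefore the partial isomorphisms demanded by (D3) which cannot be supplied. In the terminology of~\cite{WehrungBook}, the monoid $M_{\omega_1}$ is measurable but not group-measurable.
\item By the theorem of Goodearl and Handelman~\cite{GH}, an unperforated cancellative conical refinement monoid with order-unit and at most $\aleph_1$ elements is $V(R)$ for some regular ring $R$. We now see that cancellation cannot be weakened to strong separativity, even for tame monoids.
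\end{enumerate}
\end{Rk}

\section{$C^*$-algebras of real rank zero}\label{sec:cstar}

The projections of a $C^*$-algebra $A$ need not form a lattice, and so Theorem~\ref{thm:selection} does not apply directly to $V(A)$. However, we may still restrict an isometry compatibly to all clopen subsets of $X$ after passing to a quotient, and the index map of $K$-theory will then take the place of Proposition~\ref{prop:index}.

We use the following standard facts about algebras of real rank zero. The property is inherited by matrix algebras, hereditary subalgebras and quotients, and projections lift from quotients~\cite{BP}. Each such algebra $A$ has an approximate unit of projections~\cite{BP}, so that $K_0(A)$ is the group completion of $V(A)$; see~\cite[\S5.5]{Blackadar}. Finally, each downward-closed submonoid of $V(A)$ is $V(I)$ for a closed ideal $I$, and $V(A/I)\cong V(A)/V(I)$; see~\cite{Zhang} and~\cite{AGOP}. Here $V(A)/V(I)$ identifies $m$ and $m'$ when $m+n=m'+n'$ for some $n,n'\in V(I)$.

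\begin{Prop}\label{prop:cstar}
If $M(\Phi)\cong V(A)$ for a $C^*$-algebra $A$ of real rank zero, then $\Phi$ has a signed selection.
\end{Prop}
\begin{proof}
Identify $V(A)$ with $M(\Phi)$. Since $(1,0)$ is an order-unit, we may assume, on passing to a corner of a matrix algebra, that $A$ is unital with $[1]=(1,0)$. Let $I$ be the closed ideal with $V(I)=C(Y,\N)$, and let $Q=A/I$. Then $K_0(I)=C(Y,\Z)$ and $V(Q)=C(X,\N)$, with $[1]=1$ in the latter monoid.

We claim that every projection $z\in Q$ is central. If not, there is a nonzero $r\in zQ(1-z)$. The hereditary subalgebra generated by $r^*r$ contains a nonzero projection $p$, which lies below $1-z$ and is equivalent to a subprojection of $z$. But $[z]$ and $[1-z]$ have disjoint supports in $X$, so that $[p]=0$, a contradiction. As equivalent central projections are equal, there is for each clopen $K\subseteq X$ exactly one projection $z_K\in Q$ of class $1_K$. If $K$ and $K'$ are disjoint, then $z_Kz_{K'}=0$ and $z_{K\cup K'}=z_K+z_{K'}$.

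Since $[1]=[1]+(0,1)$ in $V(A)$, there is an isometry $v\in A$ with $[1-vv^*]=(0,1)$. Its image $w\in Q$ is unitary. We define
\[
w_K=wz_K+(1-z_K)\qquad\text{and}\qquad\nu(K)=-\partial[w_K],
\]
where $\partial\colon K_1(Q)\to K_0(I)$ is the index map, with the sign convention that $\partial[w]=-[1-vv^*]$. Then $\nu(X)=1$, which is (S3). For disjoint $K$ and $K'$ we have $w_{K\cup K'}=w_Kw_{K'}$, which gives (S1).

For (S2), lift $z_K$ to a projection $q\in A$, so that $[q]$ has first component $1_K$. The element $wz_K$ is a unitary of $z_KQ=qAq/qIq$. By naturality of the index map, $\nu(K)$ is the image in $K_0(I)$ of minus the index of this unitary in $K_0(qIq)$. Write the latter as $[p]-[p']$, for projections $p$ and $p'$ in matrices over $qIq$. By exactness, this element maps to zero in $K_0(qAq)$, and so
\[
[p]+n[q]=[p']+n[q]\qquad\text{in }M(\Phi)
\]
for some $n\in\N$. At any $y\notin U(K)$, all the terms in this equation have values in $\N$. Hence $\nu(K)(y)=[p](y)-[p'](y)=0$, as required.
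\end{proof}

From this and Proposition~\ref{prop:noselection}, we conclude:

\begin{Thm}
The conical refinement monoid $M_{\omega_1}$, which has $\aleph_1$ elements, is not isomorphic to $V(A)$ for any $C^*$-algebra $A$ of real rank zero.
\end{Thm}

\end{document}
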